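\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{frontmatter}
\title{The Exact Complexity of Detectability for Labeled Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A discrete event system is detectable if its observations reveal its current state. For labeled Petri nets (LPNs), strong detectability is known to be EXPSPACE-hard and, if the net has no infinite unobservable sequence, to be decidable by a reduction to reachability, which gives only an Ackermannian upper bound. We show that strong detectability is EXPSPACE-complete for arbitrary LPNs, with no assumption on deadlocks or unobservable sequences, and that the same holds for eventual strong detectability. We further show that strong periodic detectability is decidable and ACKERMANN-complete, although for finite automata it is as easy as strong detectability. Finally, weak detectability and weak periodic detectability are $\Sigma^0_2$-complete. These results determine the complexity of all four classical notions of detectability for LPNs. As a corollary, the number of observations needed to identify the marking of a strongly detectable net is Ackermannian in the worst case.
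\end{abstract}
\end{frontmatter}

\section{Introduction}
  A controller of a partially observed system has to infer the state of the system from the events it sees. Detectability asks whether this inference eventually gives a unique answer. We study the cost of verifying detectability for discrete event systems modeled by labeled Petri nets (LPNs) whose structure and initial marking are known.

  Shu, Lin, and Ying~\cite{SLY} introduced four notions of detectability. The \emph{strong} notions concern all trajectories of the system, and the \emph{weak} notions concern at least one. In each case, the state is to be known either at all times after an initial delay, or \emph{periodically}, with bounded gaps. For finite automata, both strong notions are NL-complete~\cite{Masopust18} and both weak notions are PSPACE-complete~\cite{Zhang17}.

  For LPNs, Masopust and Yin~\cite{MY} proved that weak detectability is undecidable, and that strong detectability is decidable and EXPSPACE-hard. They assume that the net has no deadlocks and no infinite unobservable sequences. Zhang and Giua~\cite{ZG} removed the first assumption. They also introduced eventual strong detectability, where the delay may depend on the trajectory, and proved it EXPSPACE-hard and, under the second assumption, decidable. These algorithms use Yen's path logic~\cite{Yen,AH}, and hence reduce to reachability. Masopust and Yin noted that their lower bound would be tight if reachability were in EXPSPACE. However, reachability has since been proved ACKERMANN-complete~\cite{LS,CO,Leroux}, which leaves a gap between exponential space and non-primitive-recursive time. We close this gap and classify the remaining notions. None of our results needs either assumption.

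  First, we show that strong detectability is EXPSPACE-complete (Theorem~\ref{thm:main}), and so is eventual strong detectability (Theorem~\ref{thm:eventual}). Reachability enters the earlier algorithms through the requirement that two markings be different. We avoid it by using the fact that a nonzero difference survives the repetition of a cycle for all but at most one number of repetitions. The algorithm does not compute the delay, which can be Ackermannian (Corollary~\ref{cor:delay}).

  Then, we show that strong periodic detectability is ACKERMANN-complete (Theorem~\ref{thm:periodic}). The lower bound holds even for bounded, deadlock-free nets without unobservable transitions. The two strong notions thus have the same complexity for automata and provably different complexities for LPNs. Algorithms for strong periodic detectability were known for bounded nets~\cite{Lan}; we are not aware of an earlier decidability result for unbounded LPNs.

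  Finally, we show that both weak notions are $\Sigma^0_2$-complete (Theorem~\ref{thm:weak}). This sharpens the undecidability result of Masopust and Yin: neither weak detectability nor its negation is semidecidable.

  Our proofs build on several known techniques. The twin-plant approach to detectability is that of Masopust and Yin~\cite{MY}, and accelerations go back to Karp and Miller~\cite{KM}. Our bound on witnesses follows the induction of Rackoff~\cite{Rackoff}, which Demri~\cite{Demri} and Blockelet and Schmitz~\cite{BS} extended to several successive pumping sequences; what we add is the treatment of disequalities. Minimal markings that admit a given infinite behavior were first computed by Valk and Jantzen~\cite{VJ}. The lower bounds use weak computation of the Ackermann function~\cite{MM}, a token budget in the style of Schnoebelen's proof for reset nets~\cite{Schnoebelen}, and Jan\v{c}ar's idea of exposing incorrect zero tests~\cite{Jancar}.

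  Two related properties of LPNs were already known to be EXPSPACE-complete, namely determinism~\cite{Jancar} and diagnosability~\cite{YL,BHSS}. Determinism can be refuted at the first step where two runs separate, and diagnosability compares the faults of two runs rather than their markings. For detectability, two runs may separate and later meet again, so the difference of their markings has to be followed.

\section{Preliminaries and Definitions}
  Let $\NN=\{0,1,2,\ldots\}$. Vectors are compared componentwise. A \emph{Petri net} $N=(P,T,Pre,Post)$ has finite sets $P$ of places and $T$ of transitions, and arc weights $Pre,Post\colon P\times T\to\NN$. The \emph{effect} of a transition $t$ is $\Delta(t)=Post(\cdot,t)-Pre(\cdot,t)$, and the effect of a sequence is the sum of the effects of its transitions. A transition $t$ is \emph{enabled} in a marking $M\in\NN^P$ if $M\ge Pre(\cdot,t)$, and its firing leads to $M+\Delta(t)$. The empty transition sequence is denoted by $\lambda$. In our constructions, \emph{control places} are places that together always hold exactly one token.

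  An \emph{LPN system} $G=(N,M_0,\Sigma,\ell)$ consists of a net, an initial marking, an alphabet, and a labeling $\ell\colon T\to\Sigma\cup\{\eps\}$, where $\eps$ is the empty word. Transitions labeled by $\eps$ are \emph{unobservable}. The word $\ell(\sigma)$ is the \emph{observation} of the sequence $\sigma$. Numbers are written in binary. Throughout, $d=|P|$, and $n\ge2$ bounds the arc weights and the entries of $M_0$.

  For a marking $M$ and $w\in\Sigma^*$, let $R(M,w)$ be the set of markings reached from $M$ by sequences with observation $w$, and let $R(G,w)=R(M_0,w)$. The word $w$ is \emph{ambiguous} if $|R(G,w)|\ge2$. A \emph{trajectory} from $M$ is an infinite sequence that is enabled in $M$ and contains infinitely many observable transitions. Unless stated otherwise, trajectories start in $M_0$, and their observations form the set $L^\omega(G)$. A marking is \emph{viable} if there is a trajectory from it. Viable markings form an upward-closed set, which has finitely many minimal elements by Dickson's lemma.

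  Let $F_0(x)=x+1$, let $F_{k+1}(x)=F_k^{x+1}(x)$ be the $(x+1)$-fold iterate of $F_k$ at $x$, and let $F_\omega(x)=F_x(x)$. A function is \emph{at most Ackermannian} if it is bounded by $F_\omega(r(x))$ for a primitive recursive function $r$. An elementary function of such a function is again at most Ackermannian. ACKERMANN is the class of problems decidable in at most Ackermannian time, and hardness for it refers to primitive recursive many-one reductions~\cite{Schmitz}. We use the following results.
  \begin{enumerate}[label=(F\arabic*),leftmargin=*]
    \item Let $\kappa(x)$ be the maximal length of a sequence $v_0,v_1,\ldots$ in $\NN^x$ such that the entries of $v_i$ are at most $x(i+1)$ and there are no $i<j$ with $v_i\le v_j$. The function $\kappa$ is at most Ackermannian~\cite{McAloon,FFSS}. Exhaustive search computes it in time elementary in $x+\kappa(x)$.
    \item Reachability for Petri nets is ACKERMANN-hard~\cite{CO,Leroux}. If the target is reachable, then it is reachable by a sequence whose length is at most Ackermannian in the size of the instance~\cite{LS}; see also~\cite[Lemma~6.2]{FYZ}.
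    \item Consider a system of $e$ linear equations in $r$ unknowns whose coefficients and right-hand sides are integers of absolute value at most $a$. If it has a solution in $\NN^r$, then it has one with entries at most $r(ea)^{2e+1}$~\cite{Papadimitriou}.
  \end{enumerate}

\section{Strong Detectability}\label{sec:strong}
  Strong detectability asks for one bound on the number of observations after which the marking is always known.

  \begin{defn}
    An LPN system $G$ is \emph{strongly detectable} if there is $k\in\NN$ such that no word of $L^\omega(G)$ has an ambiguous prefix longer than $k$. The least such $k$ is the \emph{delay} of $G$.
  \end{defn}

  We use the twin plant of~\cite{MY} with an additional place $h$ that counts observations. The net $N_\|$ has the places $P\cup P'\cup\{h\}$, where $P'$ is a copy of $P$. We write its markings as triples, and its initial marking is $M_{0,\|}=(M_0,M_0,0)$. Its transition set $T_\|$ consists of
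  \begin{itemize}
    \itemsep0pt
    \item the unobservable pairs $(t,\lambda)$ and $(\lambda,t)$, for $\ell(t)=\eps$, and
    \item the pairs $(t,t')$ with $\ell(t)=\ell(t')\ne\eps$, which carry this common label and add a token to $h$.
  \end{itemize}
  The first component of a pair acts on $P$ and the second on $P'$. For $p\in P$ and a pair $(t,t')$, let
  \[
    \delta_p(t,t')=\Delta(t)(p)-\Delta(t')(p),
  \]
  and extend $\delta_p$ additively to sequences. If $\sigma$ leads from $M_{0,\|}$ to $(M,M',j)$, then $\delta_p(\sigma)=M(p)-M'(p)$.

  \begin{lem}\label{lem:twin}
    A word $w$ is an ambiguous prefix of a word of $L^\omega(G)$ if and only if a sequence with observation $w$ leads in $N_\|$ from $M_{0,\|}$ to some $(M,M',|w|)$ with $M$ viable and $M\ne M'$.
  \end{lem}
  \begin{proof}
    The sequences of $N_\|$ with observation $w$ reach exactly the triples $(M,M',|w|)$ with $M,M'\in R(G,w)$. The word $w$ is a prefix of a word of $L^\omega(G)$ exactly if $R(G,w)$ contains a viable marking.
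  \end{proof}

  An \emph{$\omega$-marking} of a net is a vector $X$ over $\NN\cup\{\omega\}$ indexed by the places, where $\omega$ exceeds every integer and is unchanged by adding an integer. Let $\Omega(X)$ be the set of places with value $\omega$. A \emph{pump} for a place $p\notin\Omega(X)$ at $X$ is a sequence $\beta$ enabled in $X$ such that $\Delta(\beta)(p)>0$ and $\Delta(\beta)(q)\ge0$ for all $q\notin\Omega(X)$.

  An \emph{accelerated run} is a finite sequence of steps of two kinds. A \emph{firing} fires an enabled transition. An \emph{acceleration} exhibits a pump for a place $p$ at the current $\omega$-marking and sets the value of $p$ to $\omega$. The pump is only tested, not fired, and the other places keep their values. The \emph{trace} of the run is the sequence of fired transitions. Thus, on the places that are still finite, the run agrees with the ordinary firing of its trace. The next two lemmas relate accelerated runs to firing sequences in an arbitrary net.

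  \begin{lem}\label{lem:sound}
    Consider an accelerated run from a marking $M$ to $X$ with trace $\alpha_0\cdots\alpha_r$, whose $i$th acceleration uses the pump $\beta_i$ and occurs between $\alpha_{i-1}$ and $\alpha_i$, for $1\le i\le r$. Let $Y\le X$ be a marking, and let $\mathcal F$ be a finite set of affine functions $f\colon\ZZ^r\to\ZZ$ with $f(0)\ne0$. Then there is $k\in\NN^r$ such that
    \[
      \sigma(k)=\alpha_0\beta_1^{k_1}\alpha_1\cdots\beta_r^{k_r}\alpha_r
    \]
    leads from $M$ to a marking at least $Y$, and $f(k)\ne0$ for all $f\in\mathcal F$.
  \end{lem}
  \begin{proof}
    Let $p_i$ be the place accelerated by $\beta_i$, and let $n$ bound the arc weights. We choose $k_r,\ldots,k_1$ in this order. When $k_i$ is chosen, the length $l_i$ of the part of $\sigma(k)$ after $\beta_i^{k_i}$ is known. Take $k_i\ge Y(p_i)+nl_i$ such that no $f\in\mathcal F$ whose first variable with a nonzero coefficient is $k_i$ vanishes. Each such $f$ excludes at most one value. The constant functions in $\mathcal F$ are nonzero by assumption.

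    We check the sequence place by place. The pumps $\beta_1,\ldots,\beta_i$ have a nonnegative effect on $p_i$. Hence, until the end of $\beta_i^{k_i}$, the place $p_i$ holds at least as many tokens as at the corresponding point of the accelerated run or of the test of a pump. It then holds at least $k_i$ tokens, which suffices to fire the rest and keep $Y(p_i)$ tokens. For a place that is never accelerated, the first argument applies to the whole sequence.
  \end{proof}

  \begin{lem}\label{lem:complete}
    Let $\sigma$ be enabled in an $\omega$-marking $X$. Let $x$ exceed the number of places and bound the arc weights and the finite entries of $X$. Then there is an accelerated run from $X$ with trace $\sigma$, whose pumps are factors of $\sigma$, with the following property. If $Z_i$ is its last $\omega$-marking after exactly $i$ firings, then $Z_0,\ldots,Z_{|\sigma|}$ take at most $\kappa(x)$ values, and their finite entries are at most $x\kappa(x)$.
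  \end{lem}
  \begin{proof}
    Let $\sigma=t_1t_2\cdots$ and $Z_0=X$. Given $Z_{i-1}$, fire $t_i$ to obtain $Z$. Suppose that some $j<i$ satisfies $\Omega(Z_j)=\Omega(Z)$, $Z_j\le Z$, and $Z_j(p)<Z(p)$ for a place $p$. Then $t_{j+1}\cdots t_i$ is a pump for $p$ at $Z$, and we obtain $Z_i$ by accelerating one such $p$. Otherwise, let $Z_i=Z$.

    List the distinct values of the $Z_i$ in the order of their first occurrence, counting from zero. Each value but the first arises from an earlier one by one firing and at most one acceleration. Hence the finite entries of the $l$th value are at most $x(l+1)$. Encode each value in $\NN^x$ by replacing $\omega$ with $0$, appending the number of finite places, and padding with zeros.

    Suppose that the code of $Z_j$ is at most the code of a later listed value $Z_i$. Since the sets $\Omega(\cdot)$ only grow, $\Omega(Z_j)=\Omega(Z_i)$. Thus $Z_j\le Z_i$, $Z_j\ne Z_i$, and no acceleration followed $t_i$, which contradicts the construction. Therefore, the list has at most $\kappa(x)$ members, and both claims follow.
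  \end{proof}

  We can now characterize strong detectability of arbitrary systems. For the rest of the paper, let $x=2d+n+2$.

  \begin{thm}\label{thm:char}
    The following are equivalent for an LPN system $G$.
    \begin{enumerate}[label=(\alph*)]
      \itemsep0pt
      \item $G$ is not strongly detectable.
      \item A word of $L^\omega(G)$ has an ambiguous prefix longer than $x\kappa(x)$.
      \item There are a place $p\in P$, a viable marking $Y$, and an accelerated run of $N_\|$ from $M_{0,\|}$ to some $X\ge(Y,0,\omega)$ whose trace $\sigma$ satisfies $\delta_p(\sigma)\ne0$.
    \end{enumerate}
  \end{thm}
  \begin{proof}
    Clearly, (a) implies (b). Assume (b), and apply Lemma~\ref{lem:complete} to the sequence given by Lemma~\ref{lem:twin}. This sequence puts more than $x\kappa(x)$ tokens in $h$, so $h$ is accelerated, and (c) holds.

    Assume (c), and let $j\in\NN$. Apply Lemma~\ref{lem:sound} to the marking $(Y,0,j)$ and the affine function $k\mapsto\delta_p(\sigma(k))$. By Lemma~\ref{lem:twin}, the observation of the resulting sequence is an ambiguous prefix, of length at least $j$, of a word of $L^\omega(G)$. This gives (a).
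  \end{proof}

  To check condition (c), we use a general form of question about accelerated runs. A \emph{query} consists of a net with places $P$ and transitions $T$, sets $T_p\subseteq T$ for $p\in P$, a set $H\subseteq P$, a target $\omega$-marking $Y$, and a \emph{weight} $c\colon T\to\ZZ^m$ with $m\ge0$, extended additively to sequences. A \emph{witness} from a marking $M$ is an accelerated run from $M$ such that
  \begin{itemize}
    \itemsep0pt
    \item a pump used for a place $p$ belongs to $T_p^*$,
    \item a place of $H$ can be accelerated only in the last step,
    \item the last $\omega$-marking is at least $Y$, and
    \item every entry of the weight of the trace is nonzero.
  \end{itemize}
  The \emph{size} of a witness is the total length of its trace and its pumps. The \emph{dimension} of the query is $\max(2,|P|+m)$. Its \emph{norm} is the maximum of $2$, the arc weights, the finite entries of $Y$, and the absolute values of the entries of $c$. A query is \emph{plain} if $H$ and all $T_p$ are empty, and \emph{unrestricted} if $H=\emptyset$ and $T_p=T$ for all $p$.

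  \begin{thm}\label{thm:small}
    There is a constant $a$ such that, if a query of dimension $D$ and norm $\nu$ has a witness from a marking $M$, then it has a witness from $M$ of size at most $L=\nu^{D^{aD}}$.
  \end{thm}

  The proof is in~\ref{app}. The bound does not depend on $M$, and it has two consequences.
  \begin{enumerate}[label=(Q\arabic*),leftmargin=*]
    \item If there is a witness from $M$, then there is one from the marking obtained by truncating all entries of $M$ at $\nu(L+1)$. Indeed, a witness of size at most $L$ always leaves at least $\nu$ tokens in a truncated place.
    \item The existence of a witness can be checked nondeterministically in space $D^{O(D)}\log\nu$ plus a polynomial in the size of the query and $M$. It suffices to guess the witness transition by transition, storing the current $\omega$-marking, a copy of it for testing a pump, the weight, and the size.
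  \end{enumerate}

  \begin{lem}\label{lem:viable}
    Viability is expressed by a query of dimension $O(d)$ and norm at most $n$. The entries of the minimal viable markings are at most $n^{2^{O(d\log d)}}$.
  \end{lem}
  \begin{proof}
    A marking $M$ is viable if and only if there are $M\xrightarrow{\alpha}M_1\xrightarrow{\beta}M_2$ with $M_1\le M_2$ and $\ell(\beta)\ne\eps$. For necessity, apply Dickson's lemma to the markings that follow the observable steps of a trajectory. Add to $N$ a place $h$ that receives a token from every observable transition. Let $T_h=T$, $T_p=\emptyset$ for $p\in P$, $H=\{h\}$, and $m=0$, and let the target be $\omega$ on $h$ and zero elsewhere. A witness from $(M,0)$ is exactly a trace $\alpha$ followed by a pump $\beta$ as above. The bound follows from (Q1).
  \end{proof}

  \begin{thm}\label{thm:main}
    Strong detectability is EXPSPACE-complete for arbitrary LPNs. For a system $G$ with $d$ places, it is decidable in space $2^{O(d\log d)}\cdot|G|^{O(1)}$.
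  \end{thm}
  \begin{proof}
    The lower bound is due to Masopust and Yin~\cite{MY}. In Theorem~\ref{thm:char}(c), we may take $Y$ to be a minimal viable marking. Guess $p$ and a marking $Y$ within the bound of Lemma~\ref{lem:viable}, and verify by (Q2) that $Y$ is viable. The rest of condition (c) is the unrestricted query on $N_\|$ with target $(Y,0,\omega)$ and weight $\delta_p$. Its dimension is $2d+2$, and the logarithm of its norm is at most $2^{O(d\log d)}\log n$. By (Q2), the negation of strong detectability is decidable nondeterministically in the stated space. Savitch's theorem gives a deterministic algorithm with a bound of the same form.
  \end{proof}

  In particular, the problem is in PSPACE for every fixed number of places.

\subsection{Application to the Delay}\label{sec:delay}
  One might expect the doubly exponential bound on witnesses to carry over to the delay. We show that it does not.

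  We need a net that weakly computes $F_\omega$, as in Mayr and Meyer~\cite{MM}. Consider the following programs over nonnegative counters $y,z,u_1,u_2,\ldots$, where $y^+$ is an increment, $y^-$ is a decrement, and $(\cdot)^*$ repeats its body a nondeterministic number of times:
  \begin{align*}
    \Pi_0&=y^+,\\
    \Pi_{i}&=(y^-\,z^+\,u_{i}^+)^*\ (z^-\,y^+)^*\ u_{i}^+\ (u_{i}^-\ \Pi_{i-1})^*.
  \end{align*}
  Since $\Pi_{i-1}$ does not use $u_i$, induction shows that $\Pi_i$ has no infinite execution from any counter values. If $z,u_1,\ldots,u_i$ are zero and all loops are repeated as often as possible, then $\Pi_i$ replaces $y$ with $F_i(y)$ and returns these counters to zero.

  Let $W_k$ be the net, with control places for the program locations, that starts with zero counters, increments $y$ exactly $k$ times, and then runs $\Pi_k$. Every transition has its own label. The net has $O(k)$ places and transitions, and it can stop only in its final control place. By K\"onig's lemma, it has finitely many firing sequences. One of them ends in the final control place with $F_\omega(k)$ tokens in $y$.

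  \begin{cor}\label{cor:delay}
    The delay of a strongly detectable LPN system is at most Ackermannian in its size. For every $k\ge1$, there is a strongly detectable system of size polynomial in $k$ with delay at least $F_\omega(k)$.
  \end{cor}
  \begin{proof}
    The upper bound follows from Theorem~\ref{thm:char}(b) and (F1). For the lower bound, start $W_k$ by one of two equally labeled transitions, each of which marks its own flag place. From the final control place of $W_k$, two equally labeled transitions remove the respective flag and move the control to a place with an observable self-loop. Every trajectory reaches this place within a bounded number of steps. Its nonempty observations are ambiguous until then and unambiguous afterwards. Each step adds at most one token to $y$, so the delay is at least $F_\omega(k)$.
  \end{proof}

\subsection{Application to Eventual Strong Detectability}
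  Zhang and Giua~\cite{ZG} allow the delay to depend on the observed word.

  \begin{defn}
    An LPN system $G$ is \emph{eventually strongly detectable} if every word of $L^\omega(G)$ has only finitely many ambiguous prefixes.
  \end{defn}

  A transition $t'$ is a \emph{rival} of $t$ if either $\ell(t')=\eps$ and $\Delta(t')\ne0$, or $\ell(t')=\ell(t)\ne\eps$ and $\Delta(t')\ne\Delta(t)$. A step that fires $t$ in $M$ is a \emph{fork} if a rival of $t$ is enabled in $M$. For $p\in P$, let $\mathcal Q_p$ be the query on $N_\|$ with target $(0,0,\omega)$, weight $\delta_p$, $H=\{h\}$, $T_h=T_\|$, and, for $q\in P$,
  \[
    T_q=\emptyset,\qquad T_{q'}=\{(\lambda,t)\mid\ell(t)=\eps\}.
  \]

  \begin{lem}\label{lem:eventual}
    A system $G$ is not eventually strongly detectable if and only if some trajectory has infinitely many forks or some $\mathcal Q_p$ has a witness from $M_{0,\|}$.
  \end{lem}
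  \begin{proof}
    ($\Leftarrow$)
    A fork that occurs after $i$ observations makes the prefix of length $i$ or $i+1$ ambiguous. This settles the first case.

    Consider a witness of $\mathcal Q_p$ with trace $\sigma$. Its last step accelerates $h$ by a pump $\gamma$ with $\ell(\gamma)\ne\eps$. Replacing this step with the firing of $\gamma^j$ gives an accelerated run for every $j$. No place of $P$ is accelerated, so the first components of $\sigma\gamma^\omega$ form a trajectory of $G$. Since $\delta_p(\sigma)\ne0$, we have $\delta_p(\sigma\gamma^j)\ne0$ for all but at most one $j$. For each such $j$, Lemma~\ref{lem:sound} gives a firing sequence of $N_\|$ on which $\delta_p$ is nonzero. The inserted pumps are unobservable, and hence $\ell(\sigma\gamma^j)$ is ambiguous.

    ($\Rightarrow$)
    Let $\rho$ be a trajectory whose observation $s=s_1s_2\cdots$ has infinitely many ambiguous prefixes. Assume that $\rho$ has no fork after its $j_0$th observable step, and let $M_j$ be the marking right after its $j$th observable step. For $j\ge j_0$, every unobservable transition enabled in $M_j$ has zero effect, and every transition labeled by $s_{j+1}$ and enabled in $M_j$ leads to $M_{j+1}$. Hence
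    \begin{equation}\label{eq:det}
      R(M_j,s_{j+1}\cdots s_i)=\{M_i\}\quad\text{for } j_0\le j\le i.
    \end{equation}

    For each $i\ge j_0$ such that $s_1\cdots s_i$ is ambiguous, take a sequence with this observation that leads from $M_0$ to a marking other than $M_i$. Turn it into an accelerated run by applying Lemma~\ref{lem:complete} successively to its maximal unobservable factors. Let $X^i_0=M_0$, and let $X^i_j$ be the $\omega$-marking right after the $j$th observable step. For $j_0\le j\le i$, we have $X^i_j\ne M_j$: either $X^i_j$ contains $\omega$, or it is the actual marking of the sequence and \eqref{eq:det} applies.

    By Lemma~\ref{lem:complete}, the finite entries of $X^i_{j+1}$ are bounded in terms of $X^i_j$ and $G$. Therefore, the prefixes of the sequences $(X^i_0,\ldots,X^i_i)$ form an infinite, finitely branching tree. K\"onig's lemma gives a branch $X_0,X_1,\ldots$ with $X_j\ne M_j$ for all $j\ge j_0$. Each $X_{j+1}$ is reached from $X_j$ by an accelerated run with observation $s_{j+1}$ and unobservable pumps.

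    The sets $\Omega(X_j)$ eventually stabilize. By Dickson's lemma, there are $j_0\le j<j'$ with $\Omega(X_j)=\Omega(X_{j'})$, $X_j\le X_{j'}$, and $M_j\le M_{j'}$. Synchronizing the branch with $\rho$ gives an accelerated run of $N_\|$ to $(M_j,X_j,j)$, with some trace $\sigma$. The part from $j$ to $j'$ is a pump for $h$, which we use in a last step.

    It remains to make the weight nonzero. If $\Omega(X_j)=\emptyset$, then $\delta_p(\sigma)=M_j(p)-X_j(p)\ne0$ for some $p$. Otherwise, a place $p'\in P'$ was accelerated by a pump $\beta$, and $\delta_p(\beta)<0$. If $\delta_p(\sigma)=0$, we fire $\beta$ once just before that acceleration. No later entry decreases, so we obtain a witness of $\mathcal Q_p$.
  \end{proof}

  \begin{thm}\label{thm:eventual}
    Eventual strong detectability is EXPSPACE-complete for arbitrary LPNs.
  \end{thm}
  \begin{proof}
    The lower bound is due to Zhang and Giua~\cite{ZG}. The queries $\mathcal Q_p$ are decidable in exponential space by (Q2). To check the condition on forks, add two empty places $f$ and $g$ to $G$. For each transition $t$ and each rival $t'$ of $t$, add a copy of $t$ that has the precondition $\max(Pre(\cdot,t),Pre(\cdot,t'))$, has the effect $\Delta(t)$ on $P$, and adds a token to $f$. Let all observable transitions and their copies add a token to $g$. Finally, add a transition that removes a token from both $f$ and $g$, and make it the only observable one. The initial marking of the new system is viable if and only if $G$ has a trajectory with infinitely many forks. Lemma~\ref{lem:viable} and (Q2) complete the proof.
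  \end{proof}

\section{Strong Periodic Detectability}
  The periodic notion allows the observer to lose track of the marking repeatedly, provided that it recovers within a bounded number of observations.

  \begin{defn}
    An LPN system $G$ is \emph{strongly periodically detectable} if there is $k\ge1$ such that no word of $L^\omega(G)$ has $k$ consecutive ambiguous prefixes.
  \end{defn}

  A long stretch of ambiguity need not come from a single pair of runs, because short-lived alternatives to the actual run may take over from one another. The next theorem separates these two possibilities. Let $K=\kappa(x)$, where $x=2d+n+2$ as before.

  \begin{thm}\label{thm:perchar}
    A system $G$ is not strongly periodically detectable if and only if one of the following conditions holds.
    \begin{enumerate}[label=(P\arabic*),leftmargin=*]
      \item There is a sequence $\sigma_0\sigma_1\cdots\sigma_K$ enabled in $M_{0,\|}$ such that each of $\sigma_1,\ldots,\sigma_K$ has exactly one observable transition, the markings on $P$ and $P'$ differ after $\sigma_0\cdots\sigma_j$ for every $0\le j\le K$, and the last marking on $P$ is viable.
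      \item For every $k$, there are a reachable marking $M^0$, letters $a_1,\ldots,a_{k+K}$, and markings $M^i\in R(M^{i-1},a_i)$ such that $M^{k+K}$ is viable and
      \[
        |R(M^i,a_{i+1}\cdots a_{i+K})|\ge2\quad\text{for }0\le i<k.
      \]
    \end{enumerate}
  \end{thm}
  \begin{proof}
    ($\Leftarrow$)
    Assume (P2), and let $M^0\in R(G,w)$. The words $wa_1\cdots a_{i+K}$, for $0\le i<k$, are $k$ consecutive ambiguous prefixes of a word of $L^\omega(G)$.

    Assume (P1). Delete the place $h$, and apply Lemma~\ref{lem:complete} to $\sigma_0\cdots\sigma_K$. There are $i<j$ such that the $\omega$-markings it assigns to the ends of $\sigma_i$ and $\sigma_j$ coincide. No acceleration occurs between these points. Thus, for every $k$, we may replace $\gamma=\sigma_{i+1}\cdots\sigma_j$ with $\gamma^k$ and obtain an accelerated run with the same last $\omega$-marking.

    For $i<l\le j$, choose $p_l$ with $\delta_{p_l}(\sigma_0\cdots\sigma_l)\ne0$. At the end of $\sigma_l$ in the $(r+1)$th copy of $\gamma$, the value of $\delta_{p_l}$ on the trace fired so far is
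    \[
      \delta_{p_l}(\sigma_0\cdots\sigma_l)+r\,\delta_{p_l}(\gamma),
    \]
    which is zero for at most one $r$. Hence at most $j-i$ of these $k(j-i)$ values are zero. When pumps are inserted, each value becomes an affine function of their multiplicities. Lemma~\ref{lem:sound} gives a firing sequence that contains the factor $\gamma^k$, keeps all the nonzero values nonzero, and ends with a viable marking on $P$. By Lemma~\ref{lem:twin}, a word of $L^\omega(G)$ has $k(j-i)$ consecutive prefixes of which at most $j-i$ are unambiguous. Since $k$ is arbitrary, there are arbitrarily long stretches of ambiguous prefixes.

    ($\Rightarrow$)
    Suppose that (P1) fails. Consider a trajectory with observation $s_1s_2\cdots$, and let $M_i$ be the marking right after its $i$th observable step. Let $i\ge K$ be such that $s_1\cdots s_i$ is ambiguous. There are markings $M'_0=M_0$ and $M'_l\in R(M'_{l-1},s_l)$, for $1\le l\le i$, with $M'_i\ne M_i$. Since (P1) fails, $M'_l=M_l$ for some $l$ with $i-K\le l<i$. Therefore,
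    \[
      \{M_i,M'_i\}\subseteq R(M_{i-K},s_{i-K+1}\cdots s_i).
    \]
    If $G$ is not strongly periodically detectable, then for every $k$ some trajectory has $k$ consecutive such indices $i$, and (P2) follows.
  \end{proof}

  \begin{lem}\label{lem:perupper}
    Strong periodic detectability is in ACKERMANN.
  \end{lem}
  \begin{proof}
    By (F1), it suffices to check (P1) and (P2) in time elementary in $K+|G|$. Below, ``elementary'' refers to this parameter. The minimal viable markings can be listed in elementary time by Lemma~\ref{lem:viable} and (Q2).

    For (P1), try all minimal viable markings $Y$ and all places $p_0,\ldots,p_K$. Extend $N_\|$ with control places that record the index of the current factor $\sigma_l$ and, for $l\ge1$, whether its observable transition has occurred. Copy the transitions accordingly. Use a weight with $K+1$ entries, where entry $j$ equals $\delta_{p_j}$ on the transitions of the factors $0,\ldots,j$ and is zero on all others. The target requires $Y$ on $P$ and the completion of the last factor. This is a plain query of elementary size, and (Q2) applies.

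    For (P2) and $w\in\Sigma^K$, consider the upward-closed set
    \[
      U_w=\{M : |R(M,w)|\ge2\}.
    \]
    Extend $N_\|$ with control places that read $w$. Then $M\in U_w$ if and only if, for some $p$, the plain query with weight $\delta_p$ whose target is the last control place has a witness from $(M,M,0)$ with the first control place marked. By (Q1) and (Q2), the minimal elements of $U_w$ have elementary entries and can be listed in elementary time.

    We now build a net that simulates $G$ while guessing the next $K$ observations. It has the places $P$, initially marked by $M_0$, an empty place $h$, and control places $\mathit{init}$, $(w,0)$ and $(w,1)$ for $w\in\Sigma^K$, and $[v]$ for $|v|\le K$. The control starts in $\mathit{init}$, where all transitions of $G$ may fire. Unobservable transitions may fire in every control place. For $a,b\in\Sigma$, the control moves
    \begin{itemize}
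      \itemsep0pt
      \item from $\mathit{init}$ to any $(w,0)$;
      \item from $(w,0)$ to $(w,1)$, testing by self-loops that a minimal element of $U_w$ is covered and adding a token to $h$;
      \item from $(av,1)$ to $(vb,0)$, firing a transition labeled by $a$;
      \item from $(w,0)$ to $[w]$; and
      \item from $[av]$ to $[v]$, firing a transition labeled by $a$.
    \end{itemize}
    The runs that end in $[\eps]$ with $k$ tokens in $h$ and a viable marking on $P$ correspond to the sequences required by (P2) for $k$, and such a sequence for $k$ yields one for every smaller number. There are finitely many minimal viable markings. Hence (P2) holds if and only if one of them, say $Y$, can be covered together with $[\eps]$ and arbitrarily many tokens in $h$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, this is the unrestricted query with $m=0$ whose target is $Y$ on $P$, one on $[\eps]$, $\omega$ on $h$, and zero elsewhere. It has elementary size, and (Q2) applies.
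  \end{proof}

  For the lower bound, we let the system simulate a reachability instance in rounds. Ambiguity persists through a round only if the simulation is correct, and a correct round that misses the target uses up part of a finite budget.

  \begin{thm}\label{thm:periodic}
    Strong periodic detectability is ACKERMANN-complete for arbitrary LPNs. It is ACKERMANN-hard even for bounded, deadlock-free systems without unobservable transitions.
  \end{thm}
  \begin{proof}
    Membership is Lemma~\ref{lem:perupper}. Since ACKERMANN is closed under complement, it suffices to reduce non-reachability. Let an instance consist of a net and markings $M_{\rm in}$ and $M_{\rm fin}$. Let $C$ consist of the places of this net and a new place $g$. We define \emph{actions} on $C$, each of which moves between the phases $1,2,3$:
    \begin{itemize}
      \itemsep0pt
      \item $\mathit{open}$, from $1$ to $2$, adds $M_{\rm in}$;
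      \item each transition $t$ of the instance, from $2$ to $2$, acts as $t$ and adds a token to $g$;
      \item $\mathit{close}$, from $2$ to $3$, removes $M_{\rm fin}$;
      \item $\mathit{tick}$, from $3$ to $3$, removes a token from $g$.
    \end{itemize}
    A \emph{round} is a word $\mathit{open}\;\sigma\;\mathit{close}\;\mathit{tick}^j$, where $\sigma$ is a sequence of transitions of the instance. A sequence of actions is \emph{legal} if it can be executed from the zero marking of $C$. The effect of a legal round is nonnegative, and a legal round with zero effect exists if and only if $M_{\rm fin}$ is reachable from $M_{\rm in}$. By (F2), we can compute, primitive recursively, a number $k$ such that in the reachable case some legal round with zero effect never has more than $F_\omega(k)$ tokens in $C$.

    The system $G$ contains the net $W_k$ of Section~\ref{sec:delay}, the places $C$, a copy $C'$ of $C$, and control places $q_i$ and $q'_i$, for $i=1,2,3$, and $\mathit{sink}$. We identify $q_3$ with the final control place of $W_k$. Initially, only the first control place of $W_k$ is marked. Besides the transitions of $W_k$, there are the following ones.
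    \begin{enumerate}[label=(\roman*)]
      \item For each action $u$ from phase $i$ to phase $j$, there are two transitions labeled by $u$. The first moves the control from $q_i$ to $q_j$, performs $u$ on $C$, and changes $y$ so that the total number of tokens in $C\cup\{y\}$ is preserved. The second moves the control from $q'_i$ to $q'_j$, does the same on $C\cup\{y\}$, and also performs $u$ on $C'$.
      \item Two transitions labeled by $\#$ move the control from $q_3$ to $q_1$ and from $q_3$ to $q'_1$, respectively.
      \item From every control place, including $\mathit{sink}$, a transition with its own label moves the control to $\mathit{sink}$.
    \end{enumerate}
    All transitions are observable, and (iii) excludes deadlocks. Let $B$ be the largest number of tokens that $W_k$ can leave in $y$. After $W_k$ ends, $C\cup\{y\}$ holds at most $B$ tokens, and each place of $C'$ holds at most as many tokens as its original. Hence $G$ is bounded.

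    Let $w$ be an observation of $G$ without labels from (iii). We claim that $R(G,w)$ contains exactly one marking with an unprimed control place, and that $C'$ is empty in it. Moreover, $R(G,w)$ contains a further marking if and only if $w$ contains $\#$ and the suffix after the last $\#$ is legal. This marking is unique. It differs from the first only in having the primed control place and, on $C'$, the effect of that suffix. The claim follows by induction on $w$. Indeed, a primed transition of (i) is enabled in the second marking exactly if its unprimed version is enabled in the first and the action is possible on $C'$. The letter $\#$ eliminates the old primed marking and creates a new one from the unprimed marking. Finally, an observation that contains a label from (iii) is unambiguous, because this label identifies the control place.

    Suppose that $M_{\rm fin}$ is reachable. Let $v$ be the observation of a complete run of $W_k$ that produces $F_\omega(k)$ tokens in $y$, and let $r$ be a legal round with zero effect that stays within this budget. Then $v(\#r)^\omega\in L^\omega(G)$, and all its prefixes longer than $v$ are ambiguous. Thus $G$ is not strongly periodically detectable.

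    Suppose that $M_{\rm fin}$ is not reachable, and consider a stretch of consecutive ambiguous prefixes. Since $g$ holds at most $B$ tokens, at most $2B+2$ actions occur without an intervening $\#$. Every round between two consecutive letters $\#$ of the stretch is legal, and hence it strictly increases the number of tokens in $C$. There are thus at most $B$ such rounds, and the stretch has length at most $(B+2)(2B+3)$. Therefore, $G$ is strongly periodically detectable.
  \end{proof}

\section{Weak Detectability}
  The weak notions require only one word along which the marking can be determined.

  \begin{defn}
    An LPN system $G$ is \emph{weakly detectable} if some word of $L^\omega(G)$ has only finitely many ambiguous prefixes. It is \emph{weakly periodically detectable} if, for some $k\ge1$, some word of $L^\omega(G)$ does not have $k$ consecutive ambiguous prefixes.
  \end{defn}

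  Recall that $\Sigma^0_2$ is the class of properties of the form $\exists k\,\forall j\,\varphi$ with $\varphi$ decidable. Whether a deterministic counter machine runs forever on some input is $\Sigma^0_2$-complete, since this is the complement of the totality problem~\cite{Rogers}.

  \begin{thm}\label{thm:weak}
    Weak detectability and weak periodic detectability are $\Sigma^0_2$-complete for arbitrary LPNs. They are $\Sigma^0_2$-hard even for deadlock-free systems without unobservable transitions.
  \end{thm}
  \begin{proof}
    Call $w$ \emph{sharp} if $|R(G,w)|=1$. This is decidable by plain queries on $N_\|$ extended to read $w$: a query with $m=0$ tests that $R(G,w)\neq\emptyset$, and the weights $\delta_p$ test ambiguity. An infinite word with infinitely many sharp prefixes belongs to $L^\omega(G)$, because the unique marking of each sharp prefix is reached from that of the preceding one by a sequence observing the letters between them.

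    For a given $k$, the finite words whose prefixes longer than $k$ are all sharp form a decidable, finitely branching tree. So do the finite words that have a sharp prefix among every $k$ consecutive prefixes. Each of the two properties says that, for some $k$, the respective tree has an infinite branch. By K\"onig's lemma, this means that the tree contains a word of every length $j$. Hence both properties are in $\Sigma^0_2$.

    For hardness, take a deterministic counter machine. We use a place for each counter, a control place for each instruction, an initial control place, two loading control places, and two trap control places. From the initial place, the label $a$ leads to either loading place. In both, a loop labeled by $b$ increments the input counter, and a transition labeled by $c$ moves the control to the first instruction.

    Each increment instruction, and each branch of a conditional decrement, becomes a transition with a new label. The transition of a zero branch does not test the counter. However, two further transitions with the same label and source require a token in the tested counter and move the control to the two traps, respectively. From the halting instruction, two transitions with a common new label lead to the two traps. Each trap has a self-loop for every label. The system is deadlock free and has no unobservable transitions.

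    The words $ab^i$ are ambiguous. After $ab^ic$, the only consistent marking is the initial configuration for input $i$, and the observation stays sharp while it follows the computation of the machine. After an incorrect zero branch or the halting label, both traps remain possible forever. Thus, if the machine runs forever on some input, then the system has both properties. Otherwise, every word of $L^\omega(G)$ has only finitely many sharp prefixes, and the system has neither.
  \end{proof}

\section{Conclusions}
  We determined the complexity of detectability for LPNs without assumptions on deadlocks or unobservable sequences. Strong and eventual strong detectability are EXPSPACE-complete, strong periodic detectability is ACKERMANN-complete, and the two weak notions are $\Sigma^0_2$-complete. The worst-case delay of a strongly detectable system is Ackermannian, even though its finiteness is decidable in exponential space.

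  We leave open the finer dependence on the number of places. In particular, we do not know whether the factor $2^{O(d\log d)}$ in Theorem~\ref{thm:main} can be lowered to $2^{O(d)}$, as was done for coverability by K\"unnemann et al.~\cite{KMSSW}.

\appendix
\section{The Size of Witnesses}\label{app}
  Here we prove Theorem~\ref{thm:small}. Fix a query of dimension $D$ and norm $\nu$. As in Rackoff's argument~\cite{Rackoff}, we forget a place once it holds enough tokens. We also forget an entry of the weight once its absolute value is so large that it cannot return to zero. A forgotten place has to be distinguished from an accelerated one, because pumps must still have a nonnegative effect on it.

  A \emph{configuration} is a triple $(X,J,z)$, where $X$ is an $\omega$-marking, $J\subseteq\Omega(X)$ is the set of accelerated places, and $z\in(\ZZ\cup\{\omega\})^m$. If $J\cap H=\emptyset$, the following steps are possible.
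  \begin{itemize}
    \item The firing of a transition $t$ enabled in $X$ leads to $(X+\Delta(t),J,z+c(t))$.
    \item The acceleration of $p\notin J$ requires a sequence $\beta\in T_p^*$, again called a pump, that is enabled in $X$ and satisfies $\Delta(\beta)(p)>0$ and $\Delta(\beta)(q)\ge0$ for all $q\notin J$. It sets $X(p)$ to $\omega$ and adds $p$ to $J$.
  \end{itemize}
  A path is \emph{accepting} if its last configuration satisfies $X\ge Y$ and $\Omega(Y)\subseteq J$, and no entry of its vector $z$ is zero. Its size is the number of firings plus the total length of the pumps. The witnesses from $M$ are exactly the accepting paths from $(M,\emptyset,0)$.

  The \emph{rank} of a configuration is $|P\setminus J|$ plus the number of finite entries of $X$ and $z$. It is at most $2D$. It decreases with every acceleration and whenever a finite entry is replaced with $\omega$. For a sufficiently large absolute constant $b$, define $L_{-1}=0$ and
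  \[
    L_i+1=\bigl(\nu(L_{i-1}+1)\bigr)^{bD^2}.
  \]
  We show by induction that a configuration of rank at most $i$ that has an accepting path has one of size at most $L_i$. For $i=-1$, there is nothing to prove.

  Let $i\ge0$ and $B=\nu(L_{i-1}+1)$. Call a configuration \emph{small} if all finite entries of $X$ and $z$ have absolute value less than $B$. Consider an accepting path from a configuration of rank at most $i$, and let $\alpha$ be its longest prefix without accelerations. Along $\alpha$, the set $J$ and the positions of $\omega$ do not change, so at most $(2B)^D$ different small configurations can occur.

  \emph{Case 1: some configuration of $\alpha$, including its first and last, is not small.}
  Let $E$ be the first such configuration. After deleting cycles, it is reached by at most $(2B)^D$ firings. Replace a finite entry of $E$ of absolute value at least $B$ with $\omega$, leaving $J$ unchanged. The rest of the path is still accepting from the resulting configuration $E'$, whose rank is smaller. By induction, $E'$ has an accepting path of size at most $L_{i-1}$.

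  This path is also accepting from $E$. Indeed, at every point of the path or of the test of a pump, at most $L_{i-1}$ transitions have been applied to the replaced entry. Its absolute value therefore stays at least $B-\nu L_{i-1}=\nu$. If it is an entry of $z$, then it ends nonzero. If it is a place $p$, then it disables no transition and ends at least $Y(p)$ whenever $Y(p)$ is finite. If $Y(p)=\omega$, then acceptance forces the path to accelerate $p$. The conditions on the effects of pumps depend only on $J$ and are unchanged. The total size is at most $(2B)^D+L_{i-1}$.

  \emph{Case 2: all configurations of $\alpha$ are small, and $\alpha$ is the whole path.}
  Deleting cycles gives an accepting path of size at most $(2B)^D$.

  In the remaining cases, all configurations of $\alpha$ are small, $\alpha$ ends in $(X,J,z)$, and the next step accelerates a place $p$ by a pump $\beta$.

  \emph{Case 3: firing $\beta$ from $X$ visits an $\omega$-marking with a finite entry at least $B$.}
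  Insert the firing of $\beta^j$, with $j\ge1$, just before the acceleration. The effect of $\beta$ is nonnegative on all finite places of $X$, so $\beta^j$ is enabled, and all later steps remain possible. The conditions on the target are preserved as well. The final vector $z^*$ becomes $z^*+j\,c(\beta)$. Each entry of $z^*$ is nonzero, and hence vanishes for at most one $j$. Some $j\in\{1,\ldots,m+1\}$ therefore gives an accepting path, to which Case~1 applies.

  \emph{Case 4: all finite entries stay below $B$ while $\beta$ is fired from $X$.}
  Consider the graph whose vertices are the $\omega$-markings $X'$ with $\Omega(X')=\Omega(X)$ and finite entries below $B$, and whose edges are the firings of transitions of $T_p$. It has $S\le B^D$ vertices, and $\beta$ is a path in it from $X$. We shorten this path.

  If the path has at least $S^2$ edges, divide the first $S^2$ of them into $S$ blocks of length $S$. At most $S-1$ edges enter a vertex not visited before, so some block has no such edge. This block contains a simple cycle, whose deletion preserves the set of visited vertices. Repeating this, we obtain a path $\beta_0$ of length less than $S^2$ that visits all vertices of the deleted cycles.

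  Let $v_1,\ldots,v_r$ be the distinct effects of the deleted cycles on $P\setminus J$. Their entries have absolute value at most $\nu S$, so $r\le(2\nu S+1)^D$. Let $e_p$ be the unit vector of $p$. On the coordinates $P\setminus J$, the system
  \[
    \xi_1v_1+\cdots+\xi_rv_r-\eta=e_p-\Delta(\beta_0)
  \]
  has a solution with $\xi\in\NN^r$ and $\eta\in\NN^{P\setminus J}$, because $\beta$ is a pump. Its coefficients and right-hand sides have absolute value at most $\nu S^2$. By (F3), it has a solution with entries at most $(r+D)(D\nu S^2)^{2D+1}$. For each $j$, insert into $\beta_0$ exactly $\xi_j$ copies of a deleted cycle with effect $v_j$. The result is a path of the graph from $X$ whose effect is at least $e_p$ outside $J$. It is thus a pump for $p$, and its length is at most
  \[
    S^2+Sr(r+D)(D\nu S^2)^{2D+1}\le B^{O(D^2)}.
  \]
  Now shorten $\alpha$ to at most $(2B)^D$ firings, accelerate $p$ by the new pump, and apply the induction hypothesis. The configuration after the acceleration is the same as on the original path, and its rank is smaller.

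  In all cases, the size is at most $(2B)^D+B^{O(D^2)}+L_{i-1}$, which is at most $L_i$ if $b$ is large enough. This completes the induction. The numbers $l_i=\log_\nu(L_i+1)$ satisfy $l_{-1}=0$ and $l_i=bD^2(l_{i-1}+1)$. Hence $l_{2D}\le(2bD^2)^{2D+1}\le D^{aD}$ for a suitable constant $a$, which proves Theorem~\ref{thm:small}.\qed

\end{document}
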